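\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[round]{natbib}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\peak}{\mathrm{top}}
\newcommand{\plu}{\mathrm{plu}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\UCC}{\textsc{Utilitarian CC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Chamberlin--Courant Elections on Trees:\\ Subtree Counts and Tight Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

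\begin{document}
\maketitle

\begin{abstract}
We classify the trees on which single-peakedness makes the utilitarian Chamberlin--Courant rule easy to compute. For arbitrary scoring functions, a winning committee can be found in time linear in the number of subtrees of the tree, up to factors polynomial in the input size. For the Borda scoring function, it suffices to count subtrees after merging leaves that have a common neighbor. The algorithms do not need to be given the tree. We complement them with reductions from satisfiability that work on every tree. Under non-uniform, almost-everywhere versions of the exponential time hypotheses, the first bound is optimal on every class of trees, and the second is optimal up to a constant factor in the exponent. We also answer the questions of Peters, Yu, Chan, and Elkind (2022) on the parameterized complexity of the rule. With Borda scores, the problem is solvable in time $O^*(3^\eta)$ on trees with $\eta$ internal vertices. On trees with $m$ vertices and $\lambda$ leaves it is solvable in time $O^*(m^\lambda)$, but it is W[1]-hard with respect to $\lambda$ and the committee size together. The base $3$ and the exponent $\lambda$ are both optimal under the standard Strong Exponential Time Hypothesis.
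\end{abstract}

\section{Introduction}

The rule of \citet{cc83} elects a committee of $k$ candidates in which every voter should find a good representative. Each voter pays a cost determined by her favorite committee member, and the utilitarian version of the rule minimizes the total cost. Computing such a committee is NP-hard \citep{prz08,lb11}, but takes polynomial time if preferences are single-peaked on a path \citep{bsu13}.

\citet{demange82} extended single-peakedness from paths to trees. The complexity of the Chamberlin--Courant rule on this larger domain was studied by \citet{yce13} and \citet{pyce22}, who found that it depends on the shape of the tree. For $n$ voters and $m$ candidates, \citet{pyce22} give an algorithm with running time $\mathrm{poly}(n,m^\lambda,k^\lambda)$ for trees with $\lambda$ leaves. For Borda scores they give a second algorithm, with running time $\mathrm{poly}(n,m,(k+1)^\eta)$ for trees with $\eta$ internal vertices. They also prove NP-hardness for Borda scores on certain trees of pathwidth~$2$, and on certain trees of maximum degree~$3$. They ask whether the problem is fixed-parameter tractable with respect to $\eta$, to $\lambda$, or to $(k,\lambda)$. Behind these questions lies a more basic one: on which trees is the rule easy to compute?

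\paragraph{Our Contribution}
We show that the answer is given by counting subtrees. Let $\sub(T)$ be the number of subtrees of $T$. Let $\kappa(T)$ be the number of subtrees that remain when, among leaves with a common neighbor, we keep only one. We find a winning committee in time $O^*(\sub(T))$ for every scoring function (Theorem~\ref{thm:general}), and in time $O^*(\kappa(T))$ for Borda scores (Theorem~\ref{thm:borda}). These bounds hold simultaneously for all trees $T$ on which the profile is single-peaked, so there is no need to search for a good tree. The second bound rests on an exchange argument: once a single global threshold is known, an unelected vertex has at most one adjacent leaf whose membership in the committee is in doubt.

We then show how to encode a satisfiability instance on an arbitrary given tree $T$. The number of variables can be nearly $\log_2\sub(T)$ for general scoring functions (Theorem~\ref{thm:hard-general}), and nearly $\frac18\log_2\kappa(T)$ for Borda scores (Theorem~\ref{thm:hard-borda}). This gives our main result, Theorem~\ref{thm:main}: under a robust form of the Exponential Time Hypothesis, the problem is polynomial-time solvable on a class of trees \emph{if and only if} $\sub(T)$ is polynomially bounded on that class. For Borda scores, the same holds with $\kappa(T)$ in place of $\sub(T)$.

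The same tools settle the parameterized questions; see Table~\ref{tab}. They also show that the Borda problem is NP-complete on caterpillars of maximum degree~$3$, which have pathwidth~$1$. Finally, we determine for every fixed sequence of positional scores whether the problem is fixed-parameter tractable with respect to $\eta$ (Corollary~\ref{cor:positional}).

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Parameter & Scores & \citet{pyce22} & Our algorithm & Excluded under SETH\\
\midrule
$\eta$ & Borda & $\mathrm{poly}(n,m,(k+1)^\eta)$ & $O^*(3^\eta)$ & $O^*((3-\epsilon)^\eta)$\\
$\lambda$ & any & $\mathrm{poly}(n,m^\lambda,k^\lambda)$ & $O^*(m^\lambda)$ & $O^*(f(k,\lambda)\,m^{(1-\epsilon)\lambda})$\\
$\sub(T)$ & any & -- & $O^*(\sub(T))$ & $O^*(\sub(T)^{1-\epsilon})$\\
$\kappa(T)$ & Borda & -- & $O^*(\kappa(T))$ & $O^*(\kappa(T)^{(1-\epsilon)/8})$\\
\bottomrule
\end{tabular}
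\caption{Summary of results. The lower bound for $\lambda$ holds even for Borda scores. The last two lower bounds hold on every class of trees on which the parameter is not polynomially bounded, assuming the robust form of SETH defined in Section~\ref{sec:prelim}.}
\label{tab}
\end{table}

\paragraph{Related Work}
The closest work is that of \citet{pyce22}, and we use two of its ideas. Our dynamic program is a reorganization of their program over anti-chains, and the exchange of an elected leaf for its unelected neighbor comes from their algorithm for few internal vertices. \citet{svx22} give an almost linear-time algorithm for paths, and recall the question about the parameter $\lambda$. They also prove that the $O^*(2^d)$ algorithm of \citet{msv17} for profiles that become single-peaked after deleting $d$ candidates is optimal under SETH. Approval ballots with a tree structure are studied by \citet{yang19} and by \citet{alsv26}; the latter prove NP-completeness of Thiele rules, including Chamberlin--Courant, on such a domain. For preferences that are single-\emph{crossing} on a tree, the rule is easy on all trees \citep{ce21}.

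Classifications over all classes of underlying graphs are familiar from constraint satisfaction \citep{grohe07,marx10}. Representing a block of Boolean variables by the states of a gadget is a standard technique for SETH lower bounds \citep{pw10,lms18}.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. Logarithms are binary, and $O^*$ hides factors polynomial in the input size.

\paragraph{Multi-Winner Elections}
A \emph{profile} $P$ lists a strict ranking $\succ_i$ of a set $C$ of $m\ge3$ candidates for each of $n\ge 1$ voters $i\in N$. The first candidate in $\succ_i$ is the \emph{peak} $\peak(i)$, and $\plu(a)$ is the number of voters with peak $a$. We work with costs, that is, with negated scores. A \emph{cost function} $\mu:N\times C\to\mathbb Q_{\ge0}$ satisfies $\mu(i,\peak(i))=0$, and $\mu(i,a)\le\mu(i,b)$ whenever $a\succ_i b$. It is \emph{positional} if there are numbers $0=s_1\le s_2\le\cdots$ such that every voter assigns cost $s_j$ to her $j$-th candidate. The \emph{Borda} cost function has $s_j=j-1$. Under a committee $W\subseteq C$, voter $i$ \emph{pays} $\min_{a\in W}\mu(i,a)$, and $\cost(W)$ is the sum of all payments. The problem \UCC{} asks, given $P$, $\mu$, $k\in[m]$ and $B$, whether some committee of size $k$ has cost at most $B$. A committee of size $k$ with minimum cost is \emph{optimal}.

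\paragraph{Trees}
A \emph{subtree} of a tree $T$ is a nonempty connected set of vertices, which we identify with the graph it induces. A \emph{support vertex} is a neighbor of a leaf. The \emph{trimmed tree} $\widehat T$ is obtained by deleting, at every support vertex, all adjacent leaves but one. We write $\sub(T)$ for the number of subtrees of $T$, and set $\kappa(T)=\sub(\widehat T)$. If $T$ has $m$ vertices, $\lambda$ leaves, $\eta$ internal vertices and $\sigma$ support vertices, then
\begin{equation}\label{eq:counts}
\sub(T)\le m^\lambda,\qquad \kappa(T)\le m^\sigma,\qquad \kappa(T)\le 3^\eta+\eta .
\end{equation}
Indeed, a subtree is determined by its vertices of degree at most one, and it has at most $\lambda$ of them. The second bound follows because $\widehat T$ has $\sigma$ leaves, unless $T$ is a star, in which case $\kappa(T)=3$. For the third, a subtree of $\widehat T$ is either one of the retained leaves, or is determined by whether each internal vertex of $T$ is absent, present with its leaf, or present without a leaf. Subtrees can be listed in polynomial time per subtree, by repeatedly branching on whether to include a neighbor of the current set.

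In a rooted tree, $T_v$ consists of $v$ and its descendants. An \emph{ideal} of a rooted forest is a possibly empty set of vertices that is closed under taking parents. The number $I(v)$ of ideals of $T_v$ satisfies
\begin{equation}\label{eq:ideals}
I(v)=1+\prod_{u\text{ child of }v}I(u),\qquad\text{and}\qquad \sub(T)=\sum_v\,(I(v)-1)\le m\,(I(o)-1),
\end{equation}
where $o$ is the root.

\paragraph{Preferences that are Single-Peaked on a Tree}
A profile is \emph{single-peaked} on a tree $T$ with vertex set $C$ if $b\succ_i a$ whenever $b\ne a$ lies on the path from $\peak(i)$ to $a$. Equivalently, every initial segment of every ranking is connected in $T$. Let $\mathcal T(P)$ be the set of trees on which $P$ is single-peaked. If $\mathcal T(P)\neq\emptyset$, then a member of $\mathcal T(P)$ can be found in polynomial time \citep{trick89}.

A sequence of distinct candidates whose prefixes are all connected can be extended to a ranking that is single-peaked on $T$. In our reductions we specify only such an initial sequence for each voter, and any extension will do. An \emph{instance on $T$} is an instance of \UCC{} with $T\in\mathcal T(P)$. All our lower bounds hold even if $T$ is given with the instance.

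\paragraph{Complexity Assumptions}
We write $\nu\ge1$ for the number of variables of a formula. The Exponential Time Hypothesis (ETH) states that, for some $\delta>0$, 3-SAT cannot be solved in time $O(2^{\delta\nu})$. Its strong version (SETH) states that for every $\delta>0$ there is a $q$ such that $q$-SAT cannot be solved in time $O(2^{(1-\delta)\nu})$ \citep{ip01,cygan15}.

An arbitrary class of trees may be undecidable, and its trees may have a very sparse set of sizes. To handle such classes we use the \emph{robust} forms of ETH and SETH. These are the stronger assumptions that also exclude algorithms which receive an advice string depending only on $\nu$ (whose length counts towards the running time), and which succeed only for infinitely many $\nu$. They are used only in Theorem~\ref{thm:main}.

\section{Utilitarian Chamberlin--Courant on Trees with Few Subtrees}\label{sec:general}

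We first remove the dependence on the choice of a tree. The \emph{hull} of $P$ in $T\in\mathcal T(P)$ is the smallest subtree that contains all peaks. The following lemma is close to the observation of \citet{pyce22} that all trees in $\mathcal T(P)$ share a `forced part'; we include a direct proof.

\begin{lemma}\label{lem:hull}
The hull $H$ is the same tree for all $T\in\mathcal T(P)$. If $k\le|H|$, then some optimal committee is contained in $H$.
\end{lemma}
\begin{proof}
If $b\notin H$, then every voter prefers the vertex of $H$ closest to $b$ to $b$ itself. Hence each member of a committee that lies outside $H$ can be replaced by a vertex of $H$, without increasing the cost. Filling any free seats from $H$ proves the second claim.

If $a\in H$ and $b\ne a$, then some peak lies outside the component of $T-a$ containing $b$, and a voter with this peak prefers $a$ to $b$. Thus the vertices of $H$ are exactly the Pareto-optimal candidates, regardless of $T$. Now suppose that an edge $ab$ of $H$ is missing from some $T'\in\mathcal T(P)$, and let $c$ be an inner vertex of the path from $a$ to $b$ in $T'$. Then no voter ranks $c$ below both $a$ and $b$. But both components of $T-ab$ contain a peak. If, say, $c$ is in the component of $b$, then a voter with peak in the other component has $a\succ b\succ c$, a contradiction.
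\end{proof}

If $k\ge|H|$, then electing all of $H$ gives cost $0$, and the case $|H|\le2$ is trivial. So our algorithms may assume that $k<|H|$ and $|H|\ge3$. When we restrict attention to $H$, the costs $\mu(i,a)$ keep their original values.

\begin{lemma}\label{lem:dp}
Let $H$ be any subtree of a tree in $\mathcal T(P)$ that contains all peaks, and let $\mathcal K$ be a given list of subtrees of $H$. In time $O^*(|\mathcal K|+1)$ we can find a cheapest committee $W\subseteq H$ of size $k$ such that all components of $H-W$ belong to $\mathcal K$, if there is one.
\end{lemma}
\begin{proof}
For a subtree $K$, let $\partial K$ be the set of vertices of $H\setminus K$ adjacent to $K$, and put
\[
f(K)=\sum_{i:\,\peak(i)\in K}\ \min_{a\in\partial K}\mu(i,a),
\]
with $f(H)=\infty$. If $K$ is a component of $H-W$, then $\partial K\subseteq W$, and every path from $K$ to $W$ meets $\partial K$. Hence $\cost(W)$ is the sum of $f(K)$ over the components $K$ of $H-W$.

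Root $H$. Consider the sets $W\subseteq H_v$ of size $j$ such that all components of $H_v-W$ are in $\mathcal K$. Let $\In(v,j)$ and $\Out(v,j)$ be the minimum of $\sum_K f(K)$, the sum being over these components, among such sets with $v\in W$ and $v\notin W$, respectively. For a table $X$ and a set $U$ of vertices, let
\[
X[U,j]=\min\Big\{\sum_{u\in U}X(u,j_u):\sum_{u\in U}j_u=j\Big\}.
\]
This value can be computed in polynomial time by adding the members of $U$ one at a time. With $X=\min\{\In,\Out\}$ we have
\[
\In(v,j)=X[\{\text{children of }v\},\,j-1],\qquad
\Out(v,j)=\min_K\big(f(K)+\In[\partial K\cap H_v,\,j]\big),
\]
where $K$ ranges over the members of $\mathcal K$ whose highest vertex is $v$, and $\min\emptyset=\infty$. We evaluate these recurrences from the leaves upwards, spending polynomial time on each vertex and on each member of $\mathcal K$. The optimum is $X(o,k)$ for the root $o$, and a committee is found by tracing back.
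\end{proof}

Let $\mathcal K$ consist of all subtrees of the hull. Since the hull is a subtree of every $T\in\mathcal T(P)$, we obtain our first algorithm.

\begin{theorem}\label{thm:general}
Given a profile $P$ that is single-peaked on a tree, a cost function, and $k$, we can find an optimal committee in time $O^*(\min_{T\in\mathcal T(P)}\sub(T))$. In particular, time $O^*(m^\lambda)$ suffices if $P$ is single-peaked on a tree with $\lambda$ leaves.
\end{theorem}

\section{Utilitarian Chamberlin--Courant on Trimmed Trees}\label{sec:trim}

We now show that, for most positional cost functions, having many leaves at the same vertex is harmless. For an integer $r\ge1$, call a positional cost function \emph{$r$-separated} if $r\,s_3\ge(r+1)\,s_2$. The Borda cost function is $1$-separated, and the reader may wish to take $r=1$ on a first reading.

Let $H$ be the hull. A leaf $b$ of $H$ is \emph{tight} if every voter with peak $b$ ranks the neighbor of $b$ in $H$ second. Let $L$ be the set of tight leaves. For $c\in H\setminus L$, let $L(c)$ be the set of tight leaves adjacent to $c$. As $|H|\ge3$, these sets partition $L$. Every leaf of $H$ is a peak, so $\plu(b)\ge1$ for $b\in L$. For a number $\theta$, let $L_\theta(c)$ be the list of those $b\in L(c)$ with $\plu(b)\le\theta$, sorted by non-increasing $\plu(b)$ with ties broken in a fixed way.

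\begin{lemma}\label{lem:exchange}
Suppose that $\mu$ is $r$-separated. There are an optimal committee $W\subseteq H$, a threshold $\theta\in\{0\}\cup\{\plu(b):b\in L\}$ and a set $S\subseteq L$ with $|S|\le r-1$ such that the following holds for every $c\in H\setminus(L\cup W)$. The set $W\cap L(c)$ consists of all $b\in L(c)\setminus S$ with $\plu(b)>\theta$, together with some of the first $2r-1$ members of $L_\theta(c)$.
\end{lemma}
\begin{proof}
Among the optimal committees in $H$, let $W$ have as few members in $L$ as possible. Call $a\in L$ \emph{exposed} if neither $a$ nor its neighbor is in $W$. A voter whose peak is exposed pays at least $s_3$. Let $\theta$ be the $r$-th largest value of $\plu(a)$ among exposed leaves $a$, counted with multiplicity, or let $\theta=0$ if fewer than $r$ leaves are exposed. Let $S$ be the set of exposed leaves $a$ with $\plu(a)>\theta$. Then $|S|\le r-1$.

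Fix $c\in H\setminus(L\cup W)$. Suppose that we remove some members of $L(c)$ from $W$, and add $c$ and possibly other candidates. A voter whose peak was removed now pays at most $s_2$. No other voter pays more than before, since she prefers $c$ to every removed leaf. We use this observation twice.

\smallskip\noindent
\emph{(a) If $b\in W\cap L(c)$, then at most $r-1$ leaves $a\in L(c)\setminus W$ have $\plu(a)\ge\plu(b)$.}
Suppose there are $r$ such leaves, and replace $b$ by $c$. Each voter whose peak is one of these $r$ leaves saves at least $s_3-s_2$. So the cost changes by at most $\plu(b)\,(s_2-r(s_3-s_2))\le0$. The new committee is optimal and has fewer members in $L$, a contradiction.

\smallskip\noindent
\emph{(b) At most $r$ members of $L_\theta(c)$ are in $W$.}
Suppose there are $r+1$. Then $\theta\ge1$, so there are $r$ exposed leaves $a$ with $\plu(a)\ge\theta$. Replace the $r+1$ leaves by $c$ and these $r$ exposed leaves. The size of the committee is unchanged, and its cost changes by at most $(r+1)\theta s_2-r\theta s_3\le0$. Again we obtain an optimal committee with fewer members in $L$.

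\smallskip
By (a) and (b), a member of $W$ in the list $L_\theta(c)$ is preceded by at most $r-1$ non-members and at most $r-1$ members of $W$. So it is among the first $2r-1$ entries. Finally, a leaf $b\in L(c)$ with $\plu(b)>\theta$ is outside $W$ if and only if it is exposed, that is, if and only if $b\in S$.
\end{proof}

\begin{theorem}\label{thm:borda}
Fix $r\ge1$. Given a profile $P$ that is single-peaked on a tree, an $r$-separated cost function, and $k$, we can find an optimal committee in time $O^*(\min_{T\in\mathcal T(P)}\kappa(T)^{2r-1})$. In particular, for the Borda cost function time $O^*(\kappa(T))$ suffices for every $T\in\mathcal T(P)$, and time $O^*(3^\eta)$ suffices if $P$ is single-peaked on a tree with $\eta$ internal vertices.
\end{theorem}
\begin{proof}
Let $W$, $\theta$ and $S$ be as in Lemma~\ref{lem:exchange}. A component of $H-W$ is either a single vertex of $L$, or has the form $K\cup\bigcup_{c\in K}(L(c)\setminus W)$ for a subtree $K$ of $H-L$. Given $\theta$ and $S$, there are at most $2^{2r-1}$ possibilities for each set $L(c)\setminus W$. Let $\mathcal K$ contain all sets that arise in this way from any of the at most $(m+1)^r$ pairs $(\theta,S)$. Then Lemma~\ref{lem:dp} returns an optimal committee. If $p(K)$ is the number of $c\in K$ with $L(c)\ne\emptyset$, then the length of the list is at most
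\[
m+(m+1)^r\sum_K 2^{(2r-1)p(K)}\le m+(m+1)^r\Big(\sum_K2^{p(K)}\Big)^{2r-1}.
\]

It remains to show that $\sum_K2^{p(K)}\le\kappa(T)$ for every $T\in\mathcal T(P)$. Every vertex of $H-L$ is internal in $T$. This is clear for internal vertices of $H$. If $b$ is a leaf of $H$ that is not tight, then the second choice of some voter with peak $b$ is a further neighbor of $b$ in $T$.

Next, every $c$ with $L(c)\neq\emptyset$ has a neighbor $c'$ in $\widehat T$ that is outside $H-L$. To see this, take $b\in L(c)$. If $b$ is internal in $T$, let $c'=b$. Otherwise, let $c'$ be the leaf that $\widehat T$ retains at $c$. The vertices $c'$ are distinct, because $T$ has no cycles. So each $K$ extends to $2^{p(K)}$ subtrees of $\widehat T$, and all these subtrees are different. The last claim of the theorem follows from~\eqref{eq:counts}.
\end{proof}

Thus the Borda problem is polynomial-time solvable on trees with $O(\log m)$ internal vertices. The same is true for trees with a bounded number of support vertices, a family that includes both of the tractable cases of \citet{pyce22}. Together with Proposition~\ref{prop:star} in the appendix, the theorem also gives a dichotomy for positional cost functions.

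\begin{corollary}\label{cor:positional}
Fix a sequence $0=s_1\le s_2\le\cdots$ whose first $m$ terms can be computed in time polynomial in $m$. If $0<s_2=s_3<s_j$ for some $j$, then \UCC{} with these costs is \textup{NP}-hard on stars, where $\eta=1$. Otherwise it can be solved in time $O^*(2^{O(\eta)})$.
\end{corollary}
\begin{proof}
The first case is Proposition~\ref{prop:star}. If $s_2=0$ or $s_2<s_3$, then the costs are $r$-separated for some fixed $r$, and Theorem~\ref{thm:borda} applies. In the remaining case $s_2=s_3=s_4=\cdots$, and it is optimal to elect $k$ candidates $a$ with the largest values of $\plu(a)$.
\end{proof}

\section{Hardness of Utilitarian Chamberlin--Courant on a Given Tree}\label{sec:hard}

The next theorem shows that almost all subtrees of any tree can be used to represent truth assignments.

\begin{theorem}\label{thm:hard-general}
For every $q$ and every $\epsilon\in(0,1)$ there are a constant $c$ and a polynomial-time algorithm with the following behavior. Given a tree $T$ with $m$ vertices and a $q$-CNF formula $\varphi$ with
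\[
\nu\le(1-\epsilon)\log\sub(T)-c\log m
\]
variables, it outputs an instance on $T$, with all values $\mu(i,a)$ in $\{0,1\}$, that is a `yes'-instance if and only if $\varphi$ is satisfiable.
\end{theorem}
\begin{proof}
Let $a=\lceil3/\epsilon\rceil$, $c=a+2$ and $Q=m^a$. Root $T$ at any vertex $o$, and let $R=\{v:I(v)>Q\}$. Since $\nu\ge1$, we have $I(o)>mQ$ by~\eqref{eq:ideals}. Hence $R$ is a subtree containing $o$. For $v\in R$ we have $I(v)\le(1+1/Q)\prod_uI(u)$, where $u$ ranges over the children of $v$. Applying this throughout $R$ gives
\[
I(o)\le(1+1/Q)^m\prod_{u\in\partial R}I(u)\le m\prod_{u\in\partial R}I(u),
\]
where $\partial R$ is the set of vertices outside $R$ whose parent is in $R$.

Each tree $T_u$ with $u\in\partial R$ has at most $Q$ ideals, and the number $I(F)$ of ideals of a forest $F$ is the product of the numbers for its trees. So we can greedily group these trees into forests $F_1,\dots,F_t$ with $Q\le I(F_j)\le Q^2$, and a remainder with fewer than $Q$ ideals. We add the remainder to $R$, which stays a subtree. Then $t\ge1$ and
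\begin{equation}\label{eq:product}
\prod_{j}I(F_j)\ge\sub(T)/m^{a+2}.
\end{equation}

The \emph{boundary} of an ideal $A$ of $F_j$ consists of the vertices of $F_j\setminus A$ whose parent is in $R\cup A$. The trees $T_v$, for $v$ in the boundary, partition $F_j\setminus A$. We list the ideals of $F_j$, and choose a family $\mathcal A_j$ of at least $I(F_j)/m^2$ ideals that have a common size $\alpha_j$ and a common boundary size $k_j$. As $|\mathcal A_j|\ge2$, we have $k_j\ge1$. Moreover,
\[
\lfloor\log|\mathcal A_j|\rfloor\ge\log I(F_j)-3\log m\ge(1-\epsilon)\log I(F_j).
\]
By~\eqref{eq:product}, we can therefore split the variables of $\varphi$ into $t$ blocks, and fix for each $j$ a map from $\mathcal A_j$ onto the truth assignments of the $j$-th block. We declare the following subtrees to be \emph{forbidden}:
\begin{enumerate}
\item[(i)] $R\cup A$, for each ideal $A\notin\mathcal A_j$ of a forest $F_j$ with $|A|\ge\alpha_j$;
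\item[(ii)] $R\cup A_{j_1}\cup\dots\cup A_{j_p}$, for each clause, where $j_1,\dots,j_p$ are the $p\le q$ blocks that it meets, and $A_{j_1}\in\mathcal A_{j_1},\dots,A_{j_p}\in\mathcal A_{j_p}$ are any ideals whose assignments falsify it.
\end{enumerate}
There are polynomially many forbidden subtrees.

A \emph{voter for} a subtree $S$ ranks $S$ first, and has cost $0$ on $S$ and cost $1$ elsewhere. Let $M=m+1$. Set $\price(v)=M$ for $v\in R$, and $\price(v)=|T_v|$ for $v\notin R$. We create $M$ voters for each forbidden subtree, and $M-\price(v)$ voters for each singleton $\{v\}$. Let $k=\sum_jk_j$. Up to a known additive constant, a committee $W$ of size $k$ has cost
\[
\Psi(W)=\sum_{v\in W}\price(v)+M\cdot\#\{\text{forbidden subtrees disjoint from }W\}.
\]
We ask whether $\Psi(W)\le B_0$ is possible, where $B_0=\sum_j(|F_j|-\alpha_j)<M$.

Suppose that $\varphi$ is satisfiable. Choose ideals $A_j^*\in\mathcal A_j$ that represent a satisfying assignment, and let $W$ be the union of their boundaries. Then $|W|=k$, and the prices sum to $B_0$. An ideal $A$ of $F_j$ is disjoint from $W$ only if $A\subseteq A_j^*$. If also $|A|\ge\alpha_j$, this forces $A=A_j^*$. Hence $W$ meets every forbidden subtree, and $\Psi(W)=B_0$.

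Conversely, suppose that $\Psi(W)\le B_0$. Then $W$ avoids $R$ and meets every forbidden subtree. Let $A_j^*$ be the ideal $F_j\setminus\bigcup_{v\in W}T_v$. By (i), $|A_j^*|\le\alpha_j$, with equality only if $A_j^*\in\mathcal A_j$. On the other hand,
\[
B_0\ge\sum_{v\in W}|T_v|\ge\sum_j(|F_j|-|A_j^*|)\ge B_0 .
\]
So $A_j^*\in\mathcal A_j$ for all $j$. By (ii), the assignment that these ideals represent satisfies $\varphi$.
\end{proof}

\section{Hardness for the Borda Cost Function}\label{sec:hard-borda}

With Borda costs, a voter who is introduced for the sake of one initial segment of her ranking also pays for all shorter segments. A given tree need not have room for dummy candidates that would make these side effects negligible. We will cancel them algebraically instead.

\subsection{Encoding Constraints}

\begin{definition}
A \emph{frame} in a tree consists of a subtree $R$ (the \emph{hub}), a set $G$ of \emph{guards}, and vertex-disjoint paths $P_1,\dots,P_t$ (the \emph{tracks}), each with a distinguished nonempty initial segment (its \emph{arm}), such that
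\begin{enumerate}
\item no guard lies in the hub or on a track;
\item the hub is adjacent to a guard, and so is the last vertex of each track;
\item each arm is disjoint from the hub, and one of its two ends is adjacent to the hub.
\end{enumerate}
If the arms have $d_1,\dots,d_t$ vertices, then the \emph{capacity} of the frame is $\sum_i\log(d_i+1)$.
\end{definition}

A track may meet the hub outside its arm. We write the $i$-th arm as $v_{i,1},\dots,v_{i,d_i}$, starting from the end adjacent to the hub. A committee is \emph{proper} if it consists of $G$ and at most one vertex from each arm. Its \emph{state} is the vector $x$ with $x_i=a-1$ if it contains $v_{i,a}$, and $x_i=d_i$ if it avoids the $i$-th arm. This is a bijection between proper committees and vectors in $\prod_i\{0,\dots,d_i\}$. A \emph{$q$-ary constraint} is a condition on at most $q$ coordinates of $x$, given by a table.

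\begin{lemma}\label{lem:encode}
Fix $q$. Suppose we are given a tree $T$ with a frame with $t\ge1$ tracks, a list of $q$-ary constraints, and integers $0\le Z\le m$ and $0\le h\le t$. In polynomial time we can construct a Borda instance on $T$ with $k=|G|+h$ that is a `yes'-instance if and only if some state $x$ satisfies all constraints, has $\sum_ix_i=Z$, and has exactly $h$ coordinates with $x_i<d_i$. The degree of the polynomial depends only on $q$.
\end{lemma}
\begin{proof}
For $0\le a\le d_i$, let $z_{i,a}$ be $1$ if $x_i\ge a$ and $0$ otherwise. Consider pairs $(i_1,a_1),\dots,(i_p,a_p)$ with distinct $i_j$ and $a_j\in[d_{i_j}]$. The corresponding \emph{hub voter} first ranks $R$. Then, for $j=1,\dots,p$ in turn, she ranks $v_{i_j,1},\dots,v_{i_j,a_j}$. After that she ranks a guard adjacent to $R$. Under the proper committee with state $x$, she pays
\begin{equation}\label{eq:hub}
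|R|+\sum_{j=1}^p z_{i_1,a_1}\cdots z_{i_{j-1},a_{j-1}}\min(x_{i_j},a_j).
\end{equation}
An \emph{expression} is a list of hub voters together with integer-valued functions $g_i(x_i)$ for $i\in[t]$. Its value at $x$ is the sum of the payments~\eqref{eq:hub} and of the numbers $g_i(x_i)$. Its size is the number of voters plus $\sum_i\max|g_i|$. Expressions can be added, but not subtracted. An expression \emph{represents} a function if the two agree whenever $\sum_ix_i=Z$.

\medskip\noindent
\emph{Step 1. For fixed $p$, every integer-valued function $f$ of at most $p$ coordinates with $|f|\le Y$ has a representation that can be computed in time polynomial in $m$ and $Y$, and whose size is polynomial in $m$ and $Y$.}

We use induction on $p$. The case $p=1$ is immediate, so let $p\ge2$. The indicator of $x_i=a$ is $z_{i,a}-z_{i,a+1}$, where $z_{i,d_i+1}=0$. Hence $f$ is an integer combination of at most $m^p$ products $z_{i_1,a_1}\cdots z_{i_p,a_p}$, with coefficients of absolute value at most $2^pY$. Terms with some $a_j=0$ depend on fewer coordinates, and are covered by induction. Since $z_{i,a}=\min(x_i,a)-\min(x_i,a-1)$ for $a\ge1$, it suffices to represent both $\tau$ and $-\tau$ for each function
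\[
\tau=z_{i_1,a_1}\cdots z_{i_{p-1},a_{p-1}}\min(x_{i_p},a_p)\qquad\text{with }a_1,\dots,a_p\ge1 .
\]
By~\eqref{eq:hub}, $\tau$ is the payment of a hub voter minus a function of $p-1$ coordinates that is bounded by $m$. So $\tau$ has a representation.

For $-\tau$, let $J=\{i_1,\dots,i_{p-2},i_p\}$. For $i\notin J$ and $a\in[d_i]$, let $\tau_{i,a}$ be obtained from $\tau$ by replacing the factor $z_{i_{p-1},a_{p-1}}$ by $z_{i,a}$. Each $\tau_{i,a}$ has a representation, as we have just seen, and one of them equals $\tau$. Because $\sum_{a\in[d_i]}z_{i,a}=x_i$, whenever $\sum_ix_i=Z$ we have
\[
\sum_{i\notin J}\sum_{a\in[d_i]}\tau_{i,a}
=z_{i_1,a_1}\cdots z_{i_{p-2},a_{p-2}}\min(x_{i_p},a_p)\Big(Z-\sum_{j\in J}x_j\Big).
\]
Call the right-hand side $\psi$. It depends on only $p-1$ coordinates and is bounded by $m^2$, so $-\psi$ has a representation by induction. Adding to it the representations of all $\tau_{i,a}$ other than $\tau$, we obtain a representation of $-\tau$.

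\medskip\noindent
\emph{Step 2. In polynomial time we can compute an expression $\Phi$ of polynomial size such that $\Phi(x)=0$ if $x$ satisfies all constraints and $\sum_ix_i=Z$, and $\Phi(x)\ge1$ otherwise.}

By Step 1, the number of violated constraints has a representation $\Phi_0$. Let $Y$ be $m$ times its size, so that $|\Phi_0(x)|\le Y$ for all states $x$. For $i\ne j$ we have $x_ix_j=\sum_{a\in[d_i]}z_{i,a}\min(x_j,d_j)$. Up to a function of $x_i$, this is the total payment of the hub voters for the sequences $(i,a),(j,d_j)$ with $a\in[d_i]$. Consequently, some expression of polynomial size equals $(\sum_ix_i-Z)^2$ at \emph{every} state. Take $\Phi=\Phi_0+(Y+1)(\sum_ix_i-Z)^2$.

\medskip\noindent
\emph{Step 3. The profile.}

The profile contains $m$ copies of each hub voter of $\Phi$. We add two further kinds of voters, who will make optimal committees proper and will simulate the functions $g_i$ of $\Phi$. For an arm vertex $u=v_{i,a}$, let $\beta(u)=g_i(d_i)-g_i(a-1)$. Choose a polynomially bounded integer $E$ such that the hub voters together pay at most $E$ under every committee, and $m|\beta(u)|+m\le E$ for all arm vertices $u$. Let $\Pi=4m^2E$.

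Consider a track $(u_1,\dots,u_\ell)$ with arm $u_1,\dots,u_d$. Define
\[
w_0=0,\qquad w_a=\Big\lfloor\frac{\Pi+m\beta(u_a)}{\ell+1-a}\Big\rfloor\ \text{ for }a\in[d],\qquad w_a=w_d\ \text{ for }d<a\le\ell .
\]
Each of the fractions here is positive, and exceeds the previous one by at least $\Pi/m^2-2E>0$. So $w_a$ is non-decreasing in $a$. For each $a\in[d]$ we add $w_a-w_{a-1}$ \emph{track voters}. They rank $u_a,u_{a+1},\dots,u_\ell$, followed by a guard adjacent to $u_\ell$.

Finally, if $n'$ voters have been created so far, we add $mn'+1$ voters with peak $g$ for each guard $g$. Then every optimal committee contains $G$, and these last voters pay nothing.

\medskip\noindent
\emph{Step 4. Every optimal committee is proper.}

On each track let $\gamma(u_a)=(\ell+1-a)w_a$, and let $\gamma(u)=0$ for vertices on no track. For an arm vertex $u$,
\begin{equation}\label{eq:gamma}
\gamma(u)=\Pi+m\beta(u)-e(u)\quad\text{with }0\le e(u)\le\ell-1,\qquad\text{so that}\quad|\gamma(u)-\Pi|\le E .
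\end{equation}
Put $\Delta=(\Pi-E)/m>(2m+1)E$. For all $a\ge1$ we have $w_a\ge w_1=\gamma(u_1)/\ell\ge\Delta$. For $a>d$ we have $\gamma(u_a)\le\gamma(u_d)-w_d$. Hence $\gamma(u)\le\Pi+E-\Delta$ for every vertex $u$ outside the arms.

Let $C_0$ be the total payment of the track voters under $G$, and let $W\supseteq G$ have size $k$. Suppose that $W$ meets a track in $u_{a_1},\dots,u_{a_j}$ with $a_1<\dots<a_j$, and put $a_0=0$. Compared with $G$, the voters of this track save
\[
\sum_{y=1}^j(\ell+1-a_y)(w_{a_y}-w_{a_{y-1}}).
\]
This equals $\gamma(u_{a_1})$ if $j=1$, and is at most $\sum_y\gamma(u_{a_y})-\Delta$ if $j\ge2$. Thus the total saving is at least $h(\Pi-E)$ if $W$ is proper, and at most $h(\Pi+E)-\Delta$ otherwise. The difference is $\Delta-2hE>E$, which the hub voters cannot make up for. Since proper committees of size $k$ exist, all optimal committees are proper.

\medskip\noindent
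\emph{Step 5. The cost of a proper committee.}

Let $W$ be proper, with size $k$ and state $x$. Then $\sum_{u\in W\setminus G}\beta(u)=\sum_ig_i(d_i)-\sum_ig_i(x_i)$. Together with~\eqref{eq:gamma}, this gives
\[
\cost(W)=m\Phi(x)+C_1+\sum_{u\in W\setminus G}e(u),\qquad\text{where }C_1=C_0-h\Pi-m\sum_ig_i(d_i).
\]
The tracks are disjoint, so the errors $e(u)$ sum to a number between $0$ and $m-1$. Hence $\cost(W)\le C_1+m-1$ if and only if $\Phi(x)=0$. The states of the proper committees of size $k$ are exactly those with $h$ coordinates $x_i<d_i$, so we may take $B=C_1+m-1$.
\end{proof}

\begin{corollary}\label{cor:sat}
Fix $q$ and $\epsilon\in(0,1)$. Given a tree $T$ with a frame of capacity $\Gamma$ and a $q$-CNF formula with $\nu\le(1-\epsilon)(\Gamma-1/\epsilon)$ variables, we can construct in polynomial time at most $(m+1)^2$ Borda instances on $T$ such that the formula is satisfiable if and only if one of them is a `yes'-instance.
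\end{corollary}
\begin{proof}
Every arm contributes at least $1$ to the capacity. So we can form groups of at most $\lceil1/\epsilon\rceil$ arms, each contributing at least $1/\epsilon$, such that the ungrouped arms contribute less than $1/\epsilon$. The states of a group that contributes $y$ can be mapped onto the assignments of $\lfloor y\rfloor\ge(1-\epsilon)y$ variables. Each clause then becomes a $q\lceil1/\epsilon\rceil$-ary constraint. Apply Lemma~\ref{lem:encode} for all pairs $(Z,h)$.
\end{proof}

\subsection{Arbitrary Trees}

\begin{lemma}\label{lem:frame}
In every tree $T$ we can find in polynomial time a frame of capacity at least $\frac18\log\frac{\kappa(T)}{2m}$.
\end{lemma}
\begin{proof}
We work in $\widehat T$, rooted at a support vertex $o$ of $T$. The leaf $\rho$ retained at $o$ will be a guard in each of three frames, and $o$ will be in each hub. Let $\sigma'$ be the number of support vertices other than $o$, which is also the number of childless vertices other than $\rho$.

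\smallskip\noindent
\emph{First frame.}
A \emph{bundle} is a family of downward paths that end in childless vertices, such that no path starts at or below the first vertex of another. If the paths have $\ell_1,\ell_2,\dots$ vertices, then the \emph{value} of the bundle is $\prod_i(\ell_i+1)$. We claim that each $\widehat T_v$ contains a bundle whose value $J$ satisfies $I(v)\le J^2/2$.

If $\widehat T_v$ is a downward path with $\ell$ vertices, then $I(v)=\ell+1\le(\ell+1)^2/2$. Otherwise, let $v'$ be the first vertex at or below $v$ with at least two children, and let the path from $v$ to $v'$ have $y$ vertices. By induction, the bundles for the children of $v'$ combine into a bundle of value $J_1$ with $I(v)\le y+J_1^2/4$. A single path from $v$ through $v'$ to a childless vertex has value $J_2\ge y+2$. With $J=\max(J_1,J_2)$ we get $I(v)\le J-2+J^2/4\le J^2/2$, which proves the claim.

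Combine the bundles for the children of $o$ other than $\rho$ into one bundle, of value $J$. By~\eqref{eq:ideals}, $\kappa(T)\le2mJ^2$. For each of its paths with $\ell_i\ge2$, make the last vertex a guard, and let the other vertices form both a track and its arm. The hub consists of $o$ and all proper ancestors of the first vertices of the paths. This frame has capacity $\Gamma_1=\sum_i\log\ell_i$. The bundle has at most $\sigma'$ paths and $\ell_i+1\le2\ell_i$, so
\begin{equation}\label{eq:frame}
\log\kappa(T)\le\log(2m)+2\sigma'+2\Gamma_1 .
\end{equation}

\noindent
\emph{Second frame.}
Call a support vertex other than $o$ \emph{low} if no other support vertex lies below it. The only child of a low vertex is its leaf. Let each low vertex be a one-vertex track, with its leaf as a guard. The hub consists of all other internal vertices of $T$. The capacity $\Gamma_2$ is the number of low vertices.

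\smallskip\noindent
\emph{Third frame.}
For each of the other $\sigma'-\Gamma_2$ support vertices $v\neq o$, choose a support vertex $v'$ below $v$ with no support vertex strictly between them. Classify these vertices $v$ by the parity of the number of support vertices above them, and keep the larger class. For each $v$ that is kept, form a track that starts at the leaf of $v$, moves to $v$, and descends to $v'$. Its arm is the leaf of $v$, and the leaf of $v'$ is a guard. The hub consists of all internal vertices of $T$. For every vertex of this track other than $v$, the nearest support vertex above it is $v$. Also, $v'$ is not kept, by parity. So the tracks are disjoint and avoid the guards, and the capacity is $\Gamma_3\ge(\sigma'-\Gamma_2)/2$.

\smallskip
Substituting $\sigma'\le\Gamma_2+2\Gamma_3$ into~\eqref{eq:frame} gives $\log\kappa(T)\le\log(2m)+8\max(\Gamma_1,\Gamma_2,\Gamma_3)$.
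\end{proof}

Corollary~\ref{cor:sat} and Lemma~\ref{lem:frame} together give the Borda analogue of Theorem~\ref{thm:hard-general}.

\begin{theorem}\label{thm:hard-borda}
For every $q$ and every $\epsilon\in(0,1)$ there are a constant $c$ and a polynomial-time algorithm with the following behavior. Given a tree $T$ with $m$ vertices and a $q$-CNF formula with
\[
\nu\le\tfrac{1-\epsilon}{8}\log\kappa(T)-c\log m
\]
variables, it outputs a list of Borda instances on $T$ that contains a `yes'-instance if and only if the formula is satisfiable.
\end{theorem}

\subsection{Few Leaves and Few Internal Vertices}

For particular trees we can choose better frames. Let $S_{t,d}$ be the tree obtained by attaching to a center one leaf and $t$ paths with $d+1$ vertices each. It has a frame whose hub is the center, whose guards are the $t+1$ leaves, and whose tracks and arms are the $t$ paths without their leaves. All arms have $d$ vertices.

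The \emph{comb} with $t$ teeth consists of a path $c_1,\dots,c_t$, called the \emph{spine}, and a leaf $b_j$ attached to each $c_j$. The comb with $2t+1$ teeth has a frame whose hub is the spine, with tracks $(b_{2i-1},c_{2i-1},c_{2i})$ and arms $\{b_{2i-1}\}$ for $i\in[t]$, and with guards $b_2,b_4,\dots,b_{2t}$ and $b_{2t+1}$.

\begin{theorem}\label{thm:param}
The following hold for \UCC{} with the Borda cost function, for every function $f$ and every $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] The problem is \textup{W[1]}-hard with respect to $(k,\lambda)$, even on subdivisions of stars.
\item[(b)] Under SETH, it cannot be solved in time $O^*(f(k,\lambda)\,m^{(1-\epsilon)\lambda})$.
\item[(c)] Under SETH, it cannot be solved in time $O^*((3-\epsilon)^\eta)$.
\item[(d)] It is \textup{NP}-complete on combs, and on the trees $S_{t,1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We reduce from \textsc{Clique}, which is W[1]-hard with respect to the clique size $j$ \citep{cygan15}. Let the graph have vertices $0,\dots,d-1$, and use $S_{2j,d}$. We require that $x_i+x_{j+i}=d-1$ for $i\in[j]$, and that $x_i$ and $x_{i'}$ are adjacent vertices of the graph for distinct $i,i'\in[j]$. These binary constraints can be satisfied if and only if there is a clique of size $j$. They imply that $\sum_ix_i=j(d-1)$ and that all $x_i<d$. So Lemma~\ref{lem:encode} with $Z=j(d-1)$ and $h=2j$ gives an equivalent instance, in which $\lambda=2j+1$ and $k=4j+1$.

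(b) Suppose such an algorithm exists, and fix $q$. Let $t$ be a constant. Given a $q$-CNF formula, use $S_{t,d}$ with $d+1=2^{\lceil\nu/t\rceil}$, and let each coordinate $x_i$ represent at most $\lceil\nu/t\rceil$ variables. The clauses become $q$-ary constraints, and we apply Lemma~\ref{lem:encode} for all $(Z,h)$. Here $m=\Theta(2^{\nu/t})$, $\lambda=t+1$ and $k\le2t+1$. After removing repeated clauses, the formula has length $O(m)$. We thus decide satisfiability in time $O(m^{(1-\epsilon)(t+1)+c})$, where $c$ does not depend on $t$. For large $t$ this is $O(2^{(1-\epsilon/2)\nu})$. As $q$ was arbitrary, SETH fails.

(c) Take a center with one adjacent leaf $\rho$ and $t$ further neighbors $y_1,\dots,y_t$. Attach two leaves $b_i$ and $b_i'$ to each $y_i$. This tree has $\eta=t+1$ and $m=3t+2$. Let the center be the hub, let $\rho,b'_1,\dots,b'_t$ be the guards, and let each $(b_i,y_i)$ be both a track and its arm. The capacity is $t\log3$. Choose $\epsilon'\in(0,1)$ with $\log(3-\epsilon)<(1-\epsilon')\log3$. By Corollary~\ref{cor:sat}, for every $q$ we can encode $q$-SAT using $t=\nu/((1-\epsilon')\log3)+O(1)$. An $O^*((3-\epsilon)^\eta)$ algorithm would therefore solve $q$-SAT in time $O(2^{(1-\delta)\nu})$, with $\delta>0$ independent of $q$.

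(d) Membership in NP is clear. Given a 3-CNF formula, use the frame of either tree with $t=2\nu$ one-vertex arms. Impose the clauses on $x_1,\dots,x_\nu$, require $x_i+x_{\nu+i}=1$ for $i\in[\nu]$, and apply Lemma~\ref{lem:encode} with $Z=h=\nu$.
\end{proof}

\section{Classes of Trees}\label{sec:classes}

We can now state the classification. A parameter is \emph{polynomially bounded} on a class of trees if there is a constant $c$ such that it is at most $m^c$ for every $m$-vertex tree in the class.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be any class of trees, let $\epsilon\in(0,1)$, and consider \UCC{} for instances on trees in $\mathcal C$.
\begin{enumerate}
\item[(a)] If $\sub(T)$ is polynomially bounded on $\mathcal C$, then the problem can be solved in polynomial time. Otherwise, it has no polynomial-time algorithm under robust ETH, and no $O^*(\sub(T)^{1-\epsilon})$ algorithm under robust SETH.
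\item[(b)] Suppose the cost function is Borda. If $\kappa(T)$ is polynomially bounded on $\mathcal C$, then the problem can be solved in polynomial time. Otherwise, it has no polynomial-time algorithm under robust ETH, and no $O^*(\kappa(T)^{(1-\epsilon)/8})$ algorithm under robust SETH.
\end{enumerate}
\end{theorem}
\begin{proof}
The algorithms are those of Theorems~\ref{thm:general} and~\ref{thm:borda}. For the lower bounds, let $X(T)=\sub(T)$ in case (a), and $X(T)=\kappa(T)^{1/8}$ in case (b). If $X$ is not polynomially bounded, there are trees $T_1,T_2,\ldots\in\mathcal C$ with $m_1,m_2,\dots$ vertices such that $\log X(T_j)/\log m_j\to\infty$. Fix $q$, let $c$ be the constant of Theorem~\ref{thm:hard-general} or Theorem~\ref{thm:hard-borda} for $q$ and $\epsilon/2$, and put
\[
\nu_j=\lfloor(1-\epsilon/2)\log X(T_j)-c\log m_j\rfloor .
\]
Then $\nu_j\to\infty$ and $m_j=2^{o(\nu_j)}$. With $T_j$ as advice, we can reduce $q$-SAT with $\nu_j$ variables to instances on $T_j$ in time $2^{o(\nu_j)}$.

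A polynomial-time algorithm on $\mathcal C$ would thus solve 3-SAT with $\nu_j$ variables in time $2^{o(\nu_j)}$. An $O^*(X(T)^{1-\epsilon})$ algorithm would solve $q$-SAT with $\nu_j$ variables in time $2^{\rho\nu_j+o(\nu_j)}$, where $\rho=(1-\epsilon)/(1-\epsilon/2)<1$ does not depend on $q$.
\end{proof}

For classes that are closed under contracting edges, the Borda dichotomy needs only the assumption $\mathrm P\ne\mathrm{NP}$.

\begin{corollary}
Let $\mathcal C$ be a class of trees closed under edge contraction. If the number of support vertices is bounded on $\mathcal C$, then \UCC{} with the Borda cost function can be solved in polynomial time on $\mathcal C$. Otherwise it is \textup{NP}-hard on $\mathcal C$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:borda} and~\eqref{eq:counts}. For the second, let $t\ge2$, and take $T\in\mathcal C$ with at least $t^2$ support vertices. Let $T^\circ$ be the subtree of internal vertices; its leaves are support vertices of $T$. If $T^\circ$ has more than $t$ leaves, then $T$ contracts to $S_{t,1}$. Otherwise $T^\circ$ is covered by $t$ paths. One of them contains $t$ support vertices, and $T$ contracts to the comb with $t$ teeth. Hence $\mathcal C$ contains all trees $S_{t,1}$ or all combs, and Theorem~\ref{thm:param}(d) applies.
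\end{proof}

In view of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:param}(b,c), one might expect that the constant $1/8$ in Theorem~\ref{thm:main}(b) can be replaced by $1$. This is false.

\begin{proposition}\label{prop:comb}
There is a $\delta>0$ such that, given a comb $T$ and a Borda instance on $T$, we can find an optimal committee in time $O^*(\kappa(T)^{1-\delta})$.
\end{proposition}
\begin{proof}
Let $T$ have $t$ teeth, so that $\kappa(T)\ge2^t$. Cut it into \emph{windows}, each consisting of $25$ consecutive spine vertices and their leaves, with fewer than $25$ teeth left over at one end. The \emph{core} of a window $X$ consists of its three middle spine vertices and their leaves. The \emph{weight} $\omega(X)$ is the number of voters with peak in the core. Let $W$ be an optimal committee with as few leaves as possible. A window is \emph{full} if $W$ contains all its leaves and none of its spine vertices. It is \emph{empty} if it is disjoint from $W$.

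We claim that $\omega(X)>\omega(Y)$ whenever $X$ is full and $Y$ is empty. Remove from $W$ the three leaves in the core of $X$. Add the two outer spine vertices of this core, and a vertex $y$ in the core of $Y$ with $\plu(y)\ge\omega(Y)/6$. Each voter with peak in the core of $X$ now pays at most $2$, and no other voter pays more than before. Each voter with peak $y$ saves at least $12$, because $y$ is at distance at least $12$ from $W$. So the cost changes by at most $2\omega(X)-2\omega(Y)$. The new committee has fewer leaves, so this number must be positive.

Let $\theta$ be the largest weight of an empty window, or $-1$ if there is none. No window of weight at most $\theta$ is full, and no window of larger weight is empty. A component of $T-W$ is either a single leaf, or an interval of the spine together with some of its leaves. Given $\theta$, one of the $2^{25}$ sets of leaves is ruled out in each window whose spine lies in the interval. These windows cover all but at most $48$ vertices of the interval. Trying all values of $\theta$ and all intervals, we obtain a list of $O^*((2^{25}-1)^{t/25})$ possible components. Now apply Lemma~\ref{lem:dp} with $H=T$.
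\end{proof}

\section{Conclusions}

The complexity of the utilitarian Chamberlin--Courant rule for preferences single-peaked on a tree is governed by the number of subtrees, counted after trimming in the case of Borda scores. This explains why both few leaves and few internal vertices lead to tractability. It also shows that the two parameters behave differently. The number of internal vertices gives a fixed-parameter algorithm with base $3$, whereas the number of leaves must appear in the exponent of $m$.

Our bounds leave one gap. For Borda scores on an arbitrary class of trees, we determine the exponent of $\kappa(T)$ only up to a factor of $8$. It equals $1$ on the trees used in Theorem~\ref{thm:param}(c), and is smaller than $1$ on combs, so an exact answer needs a finer invariant than $\kappa$. We do not know the optimal base of the exponential even for combs. It would also be interesting to classify the tractable classes of trees for other positional cost functions, such as $r$-approval.

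\appendix

\section{Hardness of Utilitarian Chamberlin--Courant on Stars}

\citet{pyce22} prove the following statement for $\ell\ge5$. Corollary~\ref{cor:positional} needs it for all $\ell\ge3$.

\begin{proposition}\label{prop:star}
Fix $\ell\ge3$ and positional costs with $0=s_1<s_2=\dots=s_\ell<s_{\ell+1}$. Then \UCC{} is \textup{NP}-hard on stars.
\end{proposition}
\begin{proof}
We reduce from \textsc{Vertex Cover}. Let $(V,E)$ be a graph with $M=|E|\ge1$ edges, and let $j\le|V|$ be the size of the desired cover. The star has center $z$ and leaves $V\cup D\cup\{g\}$, where $|D|=\ell-3$. For each edge $uv$, oriented arbitrarily, one voter ranks $u,z,v$, then $D$, and then $g$ in position $\ell+1$. For each $u\in V$ we add voters who rank $u,z,g$, until $\plu(u)=M$. Finally, we add $M+1$ voters with peak $g$. Let $k=j+1$ and $B=s_2M(|V|-j)$.

Every committee of size $k$ misses the peaks of at least $M(|V|-j)$ voters, and each of these voters pays at least $s_2$. It misses no more peaks than that only if it consists of $g$ and a set $U\subseteq V$ of size $j$. Under such a committee, a voter whose peak is missed pays exactly $s_2$, unless she corresponds to an edge not covered by $U$, in which case she pays $s_{\ell+1}>s_2$. So cost $B$ can be achieved if and only if there is a vertex cover of size $j$.
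\end{proof}

\end{document}
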